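# Screening and the sign of magnetic anisotropy in rare-earth lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropy constant $K_1$ is treated for an infinite lattice of screened ions, without the one-centre and nearest-neighbor approximations. For the hcp lattice with $c/a\ge\sqrt2$ it is proved that all completely monotone screening laws (Thomas–Fermi, Gaussian, exponential, etc.) give the same sign of $K_1$ if and only if $c/a\le\sqrt{8/3}$ or $c/a\ge\sqrt3$. For the heavy rare earths the effective charge of these standard models therefore lies between zero and the bare charge. The signs of the Co and R contributions in RCo$_5$ are fixed in the same way. In contrast, Friedel oscillations of any amplitude reverse the sign of the lattice sum infinitely often as $k_Fa$ grows. The sum is obtained explicitly for resonant screening.

---

The crystal field in rare-earth metals and intermetallics is commonly described by effective ion charges. Irkhin and Irkhin [1] expressed such a charge through the density $Z(r)$ of the screening cloud,

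$$Q^*_{\rm II}=Q_0+Q_{el}(R)-\tfrac43\pi R^3[Z(R)-RZ'(R)],\qquad Q_{el}(R)=4\pi\int_0^R r^2Z\,dr, \tag{1}$$

where $Q_0$ is the bare charge. They found numerically that (1) can become negative for a single centre, and left the regular lattice as an open problem.

Later work included anisotropic screening for the nearest shells in RCo$_5$ [2]. Exponentially screened charges [3] have been used to parametrize first-principles crystal fields of defects [4]. Infinite sums were evaluated numerically for point charges [5] and for particular screened potentials [6], and band calculations treat individual compounds [7]. We know of no result that determines the sign of the lattice sum for a whole class of screening laws. The difficulty is that in hcp metals this sum is a small remainder of alternating terms.

Here we solve this problem within the model of Ref. [1], where the crystal field is a superposition of spherically symmetric potentials. We find the exact range of $c/a$ where screening that preserves all the one-centre signs also preserves the sign of $K_1$. We then show that Friedel oscillations survive the lattice summation.

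We begin with one centre, $Q_0>0$. Poisson's equation gives

$$V(r)=\frac{Q_0+Q_{el}(r)}{r}+4\pi\int_r^\infty r'Z(r')\,dr'\equiv U(r^2). \tag{2}$$

In the Taylor expansion of $U(R^2+r^2-2rR\cos\tilde\theta)$, the polynomial $P_l(\cos\tilde\theta)$ first appears at order $r^l$. Writing its coefficient as $Q_lr^l/R^{l+1}$, we obtain the standard expressions

$$Q_l(R)=\frac{(-2)^lR^{2l+1}}{(2l-1)!!}\,U^{(l)}(R^2),\qquad Q_2=Q_0+Q_{el}(R)-\tfrac43\pi R^3Z(R). \tag{3}$$

The term with $Z'$ in (1) arose because the second term of (2) was omitted in Ref. [1]. It is absent for a single impurity such as hydrogen or a muon.

For a lattice, with $\delta\mathcal E=-K_1\cos^2\theta+\dots$, the Stevens operator equivalents give

$$K_1=\tfrac34e^2\alpha_JJ(J-\tfrac12)\langle r_f^2\rangle\Lambda,\qquad \Lambda=\lim_{\epsilon\to+0}\sum_{\mathbf R\ne0}Q_2(R)\frac{3\cos^2\theta_{\mathbf R}-1}{R^3}e^{-\epsilon R^2}. \tag{4}$$

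The effective charge of the lattice is $Q^*=\Lambda/\Lambda_{pc}$, where $\Lambda_{pc}$ corresponds to $Q_2\equiv1$. The prefactor in (4), which differs from that of Ref. [1], cancels in this ratio. The measured $K_1$ collected in Ref. [1] have the sign of $\alpha_J$, so they require $\Lambda>0$.

We put $a=1$ and $y=c/a$. The twelve nearest hcp neighbors give, with $R_1^2=1/3+y^2/4$ and to first order in $\sqrt{8/3}-y$,

$$6\left[Q_2(R_1)\frac{2R_1^2-1}{R_1^5}-Q_2(1)\right]\simeq\sqrt6\,\big(\sqrt{8/3}-y\big)\,[Q_2-RQ_2']_{R=1}.$$

By (3), the last bracket coincides with (1). Thus (1) is exactly the nearest-neighbor, first-order approximation to the lattice charge $Q^*$ which we now study.

Suppose that $V$ is smooth, vanishes at infinity, and reverses no one-centre charge: $Q_l(R)\ge0$ for all $l$ and $R$. By (3) and Bernstein's theorem [8], this is equivalent to

$$V(r)=\int_0^\infty e^{-tr^2}d\mu(t),\qquad d\mu\ge0. \tag{5}$$

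We call such screening completely monotone. The usual models have $d\mu=Q_0w(t)\,dt/\sqrt{\pi t}$ with $0\le w\le1$. A point charge has $w=1$, and Thomas–Fermi screening has $w=e^{-\kappa^2/4t}$. A neutralizing Gaussian cloud gives a unit step function, and an exponential cloud is a positive mixture of Gaussian ones.

Substituting (5) into (3) and (4), with $\mathbf R=(\boldsymbol\rho,z)$, we have

$$\Lambda=\frac43\int_0^\infty t^2F(t)\,d\mu(t),\qquad F(t)=\sum_{\mathbf R}(2z^2-\rho^2)e^{-tR^2}. \tag{6}$$

The limit in $\epsilon$ passes under the integral because $F$ decays exponentially at large $t$ and, by Poisson summation, tends to zero at small $t$. This reduction to Gaussians is familiar from the theory of lattice energies [9].

Our main result is that, for the hcp lattice,

$$\begin{aligned}
&F(t)>0\ \text{ for all }t>0, &&\sqrt2\le y\le\sqrt{8/3},\\
&F(t)\ \text{ takes both signs}, &&\sqrt{8/3}<y<\sqrt3,\\
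&F(t)<0\ \text{ for all }t>0, &&y\ge\sqrt3.
\end{aligned} \tag{7}$$

To prove (7) we sum over the layers $z=ny/2$. Let $N_m$ be the number of sites of the triangular lattice with $\rho^2=m$. Then $N_0,\dots,N_6=1,6,0,6,6,0,0$, and $N_m\le6m$ for $m\ge1$. The sums of $e^{-t\rho^2}$ over an unshifted and a shifted layer are

$$A(t)=\sum_mN_me^{-tm},\qquad C(t)=\tfrac12\sum_{j\ge0}N_{3j+1}e^{-t(j+1/3)}=3e^{-t/3}(1+e^{-t}+2e^{-2t}+\dots).$$

Put $X_n=A$ for even $n$, $X_n=C$ for odd $n$, and $u=y^2t$. Treating $t$ and $u$ as independent, we have

$$tF=\mathcal D\sum_{n=-\infty}^\infty X_n(t)e^{-un^2/4},\qquad \mathcal D=t\partial_t-2u\partial_u. \tag{8}$$

We introduce the reciprocal-space variables

$$\tau=\frac{4\pi^2}{3t},\qquad p=e^{-\tau},\qquad \beta=\frac{3}{4y^2},\qquad \sigma=\frac{\pi^2}{u}=\beta\tau.$$

Poisson summation gives $tA=(2\pi/\sqrt3)P(p)$ and $tC=(2\pi/\sqrt3)B(p)$, where

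$$P=\sum_mN_mp^m,\qquad B=\sum_{3\mid m}N_mp^m-\tfrac12\sum_{3\nmid m}N_mp^m=\prod_{k\ge1}\frac{(1-p^k)^3}{1-p^{3k}}. \tag{9}$$

The product formula is proved in Ref. [10]. Each factor equals $(1-p^k)^2/(1+p^k+p^{2k})$, so $B$ is positive and decreasing in $p$. Since $N_{3j+2}=0$ and $N_{3j}=N_j$, we also have $A-C=B(e^{-t/3})$.

We transform the sum over $n$ in the same way and use $\mathcal D(t\sqrt u)=0$. Then $F$ is a positive multiple of

$$g(\tau,\beta)=\sum_{m\ge0}\sum_{n=-\infty}^\infty S_{mn}(m-2\beta n^2)e^{-\tau(m+\beta n^2)}, \tag{10}$$

where $S_{mn}$ is the coefficient of $p^m$ in $P+(-1)^nB$. The pair $(S_{0n},S_{1n})$ is $(2,3)$ for even $n$ and $(0,9)$ for odd $n$, and $0\le S_{mn}\le2N_m$.

We divide the $t$ axis at $t_0=\pi^2/3$, where $\tau=4$. For $\tau\ge4$ we have $\sum_{m\ge3}12m^2p^m<0.04p$, so that

$$\sum_m mS_{mn}p^m\le(S_{1n}+0.04)\,p. \tag{11}$$

The proof now takes five steps.

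(i) Consider the ideal ratio, $y^2=8/3$. We compare the lattice layer by layer with the fcc one, as was done for the energies in Ref. [11]. In the fcc stacking the unshifted layers are those with $3\mid n$, and $F=0$ by cubic symmetry. Subtracting this zero from (8), we obtain

$$tF=\mathcal D\{(A-C)[\vartheta(u)-\vartheta(9u/4)]\},\qquad \vartheta(u)=\sum_ne^{-un^2}.$$

With $h(u)=-u\vartheta'(u)$ this reads

$$tF=t(A-C)'[\vartheta(u)-\vartheta(9u/4)]+2(A-C)[h(u)-h(9u/4)]. \tag{12}$$

By (9), $A-C$ is positive and increasing, so the first term is positive. The second term is positive if $h$ decreases.

For $u\ge1$ every term of $h=\sum un^2e^{-un^2}$ with $n\neq0$ decreases. For $u\le1$, Poisson summation gives

$$-uh'(u)=\sqrt{\sigma/\pi}\,\sum_n\left(\tfrac14-2\sigma n^2+\sigma^2n^4\right)e^{-\sigma n^2},$$

and every term is positive because $\sigma\ge\pi^2$. Hence $F>0$ for all $t$ at the ideal ratio.

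(ii) Next we find where $F$ is monotone in $y$. With $M_X=-tX'/X$, Eq. (8) gives

$$\partial_u(tF)=\sum_n\frac{n^2}4\left(2+M_{X_n}-\frac{un^2}2\right)X_ne^{-un^2/4}.$$

Since $tA$ increases with $t$, we have $M_A<1$. The derivative is therefore negative whenever $u>4+2M_C$.

For $t\ge t_0$ we have $x=e^{-t}<0.0373$, and the series for $C$ yields

$$M_C/t\le\tfrac13+x+4x^2+\sum_{j\ge3}j(3j+1)x^j<0.38.$$

For $t\le t_0$ the product (9) yields

$$M_C\le1+3\tau\sum_{k\ge1}\frac{kp^k}{1-p^k}\le1+\frac{3\tau p}{(1-p)^3}<1.24.$$

As $4/t_0+0.76<2$, the function $F$ decreases with $y$ at fixed $t$ in both of the regions

$$t\ge t_0,\ \ y^2\ge2\qquad\text{and}\qquad t\le t_0,\ \ u\ge\pi^2. \tag{13}$$

(iii) Let $2\le y^2\le8/3$. For $t\ge t_0$, positivity follows from (i) and (13). It remains to treat $\tau\ge4$ and $9/32\le\beta\le3/8$, where $\beta=9/32$ is the ideal lattice.

For $\beta\le1/3$ we use

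$$\partial_\beta g=\sum S_{mn}n^2[\tau(2\beta n^2-m)-2]e^{-\tau(m+\beta n^2)}.$$

The terms with $m=0$ are non-negative, and those with $n=\pm2$ give $16(8\beta\tau-2)e^{-4\beta\tau}\ge28\tau e^{-4\beta\tau}$. For $m\ge1$ and $n\ne0$ the square bracket is at least $-\tau m$. By (11) and $\beta\tau\ge9/8$,

$$\partial_\beta g\ge28\tau e^{-4\beta\tau}-19\tau e^{-(1+\beta)\tau}>0.$$

So $g>0$ by (i).

For $1/3\le\beta\le3/8$, the terms of (10) with $|n|\le1$ are non-negative and sum to at least $3p$. By (11), $\sum_mS_{mn}p^m$ is below $2.06$ for even $n$ and below $0.17$ for odd $n$. The terms with $|n|\ge2$ therefore sum to at least $-33\beta e^{-4\beta\tau}$, and

$$e^\tau g\ge3-33\beta e^{-4(4\beta-1)}\ge3-11e^{-4/3}>0.$$

This proves the first line of (7).

(iv) Let $y^2\ge3$. For $t\ge t_0$ it suffices, by (13), to take $y^2=3$. Here $C<3.15e^{-t/3}$ and $C<A<1.23$. The layer $n=0$ contributes at most $-6e^{-t}$. In the layers $n=\pm1$ we have $2z^2-\rho^2\le7/6$, and in the others we drop $-\rho^2$. Then

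$$e^tF\le-6+7.35e^{-t/12}+15e^{-2t}<-0.3.$$

For $t\le t_0$ it suffices, again by (13), to take $3t\le u\le\pi^2$, that is, $1\le\sigma\le\tau/4$. Among the terms with $m=0$, all non-positive, we keep only $n=\pm2$. Applying (11) to the rest, we get

$$\tau g\le-32\sigma e^{-4\sigma}+3.04\,\tau e^{-\tau}\sum_{n\ \rm even}e^{-\sigma n^2}+(9.04\tau-18\sigma)e^{-\tau}\sum_{n\ \rm odd}e^{-\sigma n^2}.$$

The two sums are below $1.037$ and $0.737$, and their coefficients decrease with $\tau$ for $\tau\ge4\sigma$. Putting $\tau=4\sigma$ in these coefficients gives

$$\tau g\le(-32+12.7+13.4)\,\sigma e^{-4\sigma}<0.$$

This proves the third line of (7).

(v) Finally let $8/3<y^2<3$. The six in-plane neighbors are now strictly the nearest, so $F\sim-6e^{-t}$ as $t\to\infty$. On the other hand $\beta>1/4$, so $g\sim3e^{-\tau}$ as $t\to0$. This completes the proof of (7).

It follows from (6) and (7) that, for $y\ge\sqrt2$ outside the window $(\sqrt{8/3},\sqrt3)$, every completely monotone screening gives $K_1$ the point-charge sign. This covers the heavy rare earths, where $y\simeq1.57$–$1.59$.

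Inside the window both signs occur, even with $0\le w\le1$ and $w(\infty)=1$. A step at large enough $t$ gives $\Lambda<0$. Adding $w=1$ on an interval where $F>0$, and moving the step further out, gives $\Lambda>0$. Both thresholds are therefore sharp.

The exact counterpart of (1) is

$$Q^*=Q_0\,\frac{\int_0^\infty w(t)\,t^{3/2}F(t)\,dt}{\int_0^\infty t^{3/2}F(t)\,dt}. \tag{14}$$

Outside the window this is an average of $Q_0w$ with a positive weight. Hence $0<Q^*<Q_0$ for all the screened models listed after (5). For Thomas–Fermi screening, $Q^*$ falls strictly from $Q_0$ to zero as $\kappa$ grows. The approximation (1) violates this bound: at $\kappa a=1$ it gives $3Q_0\exp(-1)>Q_0$.

For Thomas–Fermi screening the sign result also holds for a finite $f$ shell. Inside the nearest-neighbor sphere the field of the other ions obeys $\Delta V=\kappa^2V$. In its second-rank part, $r^2$ is therefore replaced by the positive function $15i_2(\kappa r)/\kappa^2$, where $i_2$ is the modified spherical Bessel function. The sign is thus the same for any shell contained in that sphere.

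The condition $Q_2\ge0$ alone would not suffice. For a uniform neutralizing ball, $Q_2=Q_0$ inside and $Q_2=0$ outside. In the ideal lattice, a ball of radius between $\sqrt3$ and $\sqrt{11/3}$ gives

$$\Lambda=Q_0\left[\tfrac{32}3\left(\tfrac38\right)^{5/2}-30\cdot3^{-5/2}\right]<0,$$

although $\Lambda_{pc}>0$. This reversal is a purely multi-centre effect.

Note also that $-\mathcal D$ generates a stretch along the $c$ axis at constant volume. So (7) shows that, for any summable pair potential of the form (5), the hcp energy at fixed density has its minimum over $y\ge\sqrt2$ strictly inside the window. Departures from the ideal ratio were found earlier by evaluating Lennard-Jones sums [12].

We turn to RCo$_5$, where $y\simeq0.8$, and allow any $1/2\le y^2\le3/4$. The R ions form a simple hexagonal lattice. Their sum $F_{\rm R}$ has the sign of $\langle z^2\rangle-\langle x^2\rangle$, where the averages carry the weight $e^{-tR^2}$ and $x=\sqrt3j/2$ labels the close-packed rows of a layer.

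The function $M(u)=-u\vartheta'/\vartheta$ is strictly decreasing [13], and $t\langle z^2\rangle=M(y^2t)$. By Poisson summation, the Gaussian sum along an even row exceeds that along an odd row. The distribution of $x$ is therefore a mixture of the Gaussian distributions over all rows and over even rows only. Consequently $t\langle x^2\rangle$ lies strictly between $M(3t)$ and $M(3t/4)$. Since $M(3t/4)\le M(y^2t)$, we obtain $F_{\rm R}>0$.

For the Co ions we take equal potentials on all sites, as in Ref. [1]. In (8) we now have $X_n=2C(t)$ for even $n$ and $X_n=A(t/4)-A(t)$ for odd $n$.

For $t\ge2t_0$ these layer sums are below $6.01e^{-t/3}$ and $6.3e^{-t/4}$. The layer $n=0$ contributes at most $-2e^{-t/3}$. For $n=\pm1$ we have $2z^2-\rho^2\le1/8$, and for $|n|\ge2$ we have $2z^2e^{-tz^2}\le\frac14n^2e^{-tn^2/8}$. Hence

$$e^{t/3}F_{\rm Co}\le-2+1.6e^{-t/24}+12.1e^{-t/2}+30e^{-25t/24}<0.$$

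For $t\le2t_0$ we use (10) with $\tau\ge2$ and $\beta\ge1$. The $S_{mn}$ are now the coefficients of $2B(p)+(-1)^n[4P(p^4)-P(p)]$. The pair $(S_{0n},S_{1n})$ is $(5,-12)$ for even $n$ and $(-1,0)$ for odd $n$, and $|S_{mn}|\le5N_m$ because $N_{4m}=N_m$. Furthermore,

$$\sum_np^{\beta n^2}<1.28,\qquad \sum_n2\beta n^2p^{\beta n^2}<4.05p<0.55.$$

Collecting the terms with $m=0$, $m=1$ and $m\ge3$, we find

$$g\le4.05p-11.9p+5\sum_{m\ge3}N_m(1.28m+0.55)p^m<(4.05-11.9+2.9)p<0.$$

Thus identical positive Co ions cannot give the observed sign under any completely monotone screening, while the R ions always give it. Within this class one must invoke either the R sublattice or inequivalent Co sites, the two possibilities discussed for the nearest shells in Ref. [2]. The results are collected in Table 1.

Table 1. Sign of the infinite sum $\Lambda$ for arbitrary completely monotone screening of positive ions.

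| Lattice | Range of $y=c/a$ | Sign of $\Lambda$ |
|---|---|---|
| hcp | $\sqrt2\le y\le\sqrt{8/3}$ | $+$ |
| hcp | $\sqrt{8/3}<y<\sqrt3$ | either |
| hcp | $y\ge\sqrt3$ | $-$ |
| RCo$_5$, R ions | $1/\sqrt2\le y\le\sqrt3/2$ | $+$ |
| RCo$_5$, Co ions | $1/\sqrt2\le y\le\sqrt3/2$ | $-$ |

Consider now a neutralizing cloud with a Friedel tail [14], that is, $Z$ proportional to $r^{-3}\cos(2k_Fr+\varphi)$ up to $O(r^{-4})$. Then $Q_0+Q_{el}=O(1/R)$, and (3) gives

$$Q_2(R)=W\cos(2k_FR+\varphi)+O(1/R),\qquad W=\frac2{3\pi}\Big|\sum_l(-1)^l(2l+1)e^{i\eta_l}\sin\eta_l\Big|,$$

where $\eta_l$ are the phase shifts at $k_F$. We assume $W\ne0$, fix the cloud and $y$, and vary $a$. With $R$ in units of $a$, the remainder is absolutely summable, so that

$$a^3\Lambda=W\Phi(2k_Fa)+O(1/a),\qquad \Phi(x)=\lim_{\epsilon\to+0}\sum_{\mathbf R\ne0}\frac{3\cos^2\theta_{\mathbf R}-1}{R^3}\cos(xR+\varphi)\,e^{-\epsilon R^2}.$$

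This limit is uniform on bounded intervals of $x$. To see this, insert a smooth factor $\chi(R)$ which vanishes near the origin and equals one from the first shell on, and apply Poisson summation. The term $\mathbf G=0$ vanishes on angular integration. The other terms contain

$$\int_0^\infty\chi(R)\cos(xR+\varphi)\,e^{-\epsilon R^2}j_2(GR)\,\frac{dR}R.$$

These integrals converge absolutely even at $\epsilon=0$. Repeated integration by parts shows that they are $O(G^{-4})$, uniformly for $0\le\epsilon\le1$.

Choose a coordination shell of radius $R_0$, and let $\Gamma$ be its sum of $(3\cos^2\theta-1)/R_0^3$. We integrate $\Phi$ with the non-negative weights

$$L^{-1}\psi\big((x-x_0)/L\big)\,[1\pm\cos(xR_0+\varphi)],$$

where $\psi\ge0$ is smooth, compactly supported and of unit integral. The Fourier transform of $\psi$ decays faster than any power, and the shell radii are discrete. As $L\to\infty$ the total weight therefore tends to $1$ and the integral tends to $\pm\Gamma/2$, uniformly in $x_0$. Hence

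$$\limsup_{a\to\infty}a^3\Lambda\ge\tfrac12W|\Gamma|,\qquad \liminf_{a\to\infty}a^3\Lambda\le-\tfrac12W|\Gamma|. \tag{15}$$

Each lattice of Table 1 has a shell with $\Gamma\ne0$, since $F\not\equiv0$. So its contribution to $K_1$ changes sign infinitely often. For the non-ideal hcp lattice the in-plane shell has $\Gamma=-6$. The amplitude is then at least $3W$ and, unlike $\Lambda_{pc}$, does not become small near the ideal ratio.

The reversal can be followed explicitly in the potential-well model of Ref. [1] with $Q_0=1$, in the limit of a narrow well. The Friedel sum rule then gives $\eta_0=\pi/2$, and $Z=-\sin(kr)/2\pi^2r^3$ with $k=2k_F$. From (3),

$$Q_2=1-\frac2\pi{\rm Si}(kR)+\frac2{3\pi}\sin kR=1-\frac{4kR}{3\pi}+\frac{2R^3}{3\pi}\int_0^kq(k-q)j_2(qR)\,dq.$$

The last equality holds because both sides have the same second derivative in $k$ and agree to first order at $k=0$.

The integral term, multiplied by $(3\cos^2\theta-1)/R^3$, has the Fourier transform $\frac43\pi(1-3\cos^2\theta_{\mathbf q})(k/q-1)$ for $q<k$, and zero otherwise. Its Poisson sum is therefore finite. Putting $a=1$ and $\xi=\sqrt3k_F/2\pi$, we obtain for the hcp lattice

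$$\Lambda=\Lambda_{pc}-\frac{8k_F}{3\pi}\int_0^\infty tF\,dt+\frac{8\pi}{3\sqrt3\,y}\sum_{0<m+\beta n^2<\xi^2}S_{mn}\frac{m-2\beta n^2}{m+\beta n^2}\left(\frac{\xi}{\sqrt{m+\beta n^2}}-1\right). \tag{16}$$

Thus $K_1$ is piecewise linear in $k_F$, with kinks where $2k_F$ equals the length of a reciprocal lattice vector.

As an illustration, take $y^2=5/2$, which is close to terbium, and $k_Fa=2\pi$. The second term of (16) is negative by (7). The sum equals

$$3(\sqrt3-1)-8\left(\sqrt{\tfrac52}-1\right)+\tfrac{72}{13}\left(\sqrt{\tfrac{30}{13}}-1\right)-\tfrac{42}{11}\left(\sqrt{\tfrac{15}{11}}-1\right)\simeq-0.218,$$

so $\Lambda<\Lambda_{pc}-0.66$. The known point-charge value is $\Lambda_{pc}\simeq0.0065+4.4(1.633-y)<0.25$ [5]. Therefore $Q^*<-1.6$: the lattice of screened unit positive charges acts as a lattice of anions with a larger absolute charge.

In summary, completely monotone screening can only weaken or strengthen the anisotropy of the heavy rare-earth metals without changing its sign, and the standard models always weaken it. In the hcp lattice with $c/a\ge\sqrt2$, such screening can affect the sign precisely for $\sqrt{8/3}<c/a<\sqrt3$. Friedel oscillations reverse the sign for suitable $k_Fa$ at each of these axial ratios. These statements are exact for superposed spherical clouds. They do not include multiple scattering, exchange, or the aspherical $5d$ charge of the magnetic ion itself, which a quantitative description of a given compound requires [7].

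---

[1] V. Yu. Irkhin and Yu. P. Irkhin, Phys. Rev. B **57**, 2697 (1998); cond-mat/9801269.

[2] V. Yu. Irkhin and Yu. P. Irkhin, cond-mat/9811004; Yu. P. Irkhin and V. Yu. Irkhin, Fiz. Tverd. Tela **42**, No. 6 (2000).

[3] R. Skomski, Philos. Mag. B **70**, 175 (1994).

[4] C. E. Patrick, Y. Huang, L. H. Lewis, and J. B. Staunton, Phys. Rev. Lett. **132**, 056703 (2024).

[5] F. W. de Wette, Phys. Rev. **123**, 103 (1961); T. P. Das and M. Pomerantz, *ibid.* **123**, 2070 (1961).

[6] K. Nishiyama, F. Dimmling, Th. Kornrumpf, and D. Riegel, Phys. Rev. Lett. **37**, 357 (1976).

[7] M. Richter, P. M. Oppeneer, H. Eschrig, and B. Johansson, Phys. Rev. B **46**, 13919 (1992); Z. Zhang and V. P. Antropov, arXiv:2612.21351.

[8] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Ch. IV.

[9] H. L. Montgomery, Glasgow Math. J. **30**, 75 (1988); H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007). For three-dimensional Bravais lattices see S. Luo and J. Wei, arXiv:2609.17356.

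[10] J. M. Borwein, P. B. Borwein, and F. G. Garvan, Trans. Amer. Math. Soc. **343**, 35 (1994).

[11] L. Bétermin and M. Petrache, J. Math. Phys. **58**, 071902 (2017).

[12] A. Burrows, S. Cooper, and P. Schwerdtfeger, Phys. Rev. E **107**, 065302 (2023).

[13] M. Faulhuber and S. Steinerberger, J. Math. Anal. Appl. **445**, 407 (2017).

[14] J. Friedel, Nuovo Cimento Suppl. **7**, 287 (1958). For the field gradient of a single impurity see W. Kohn and S. H. Vosko, Phys. Rev. **119**, 912 (1960).
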